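\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\bbb}{\mathfrak{b}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Stir}{\mathrm{Stir}}
\newcommand{\stair}{\mathrm{st}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\OP}{\mathcal{OP}}

\begin{document}

\title[A short proof of the superspace Hilbert series]
{A short proof of the Hilbert series and operator theorems for superspace coinvariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
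The superspace coinvariant ring $SR_n$ is the algebra of polynomial differential forms on
$\CC^n$ modulo the $\symm_n$-invariant forms without constant term. Rhoades and Wilson found
its bigraded Hilbert series and showed that differential operators generate its harmonic space
from the Vandermonde determinant. We give a short, elementary proof of both theorems.
Each of its three steps evaluates a polynomial $\prod_i (t-x_i)$ at $t=x_1,\dots,x_n$ and adds
up the results. The only commutative algebra needed is the standard criterion for a sequence
to be regular.
\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

The symmetric group $\symm_n$ acts on $S:=\CC[x_1,\dots,x_n]$ by permuting the variables.
The symmetric polynomials without constant term generate the {\em coinvariant ideal} $I_n$,
and it is classical \cite{Artin, Chevalley} that $S/I_n$ has Hilbert series $[n]!_q$, where
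\begin{equation}
[m]_q:=1+q+\cdots+q^{m-1} \qquad \text{and} \qquad [m]!_q:=[1]_q[2]_q\cdots[m]_q.
\end{equation}
The harmonic space of $I_n$ is spanned by the partial derivatives, of all orders, of the
Vandermonde determinant $\delta_n:=\prod_{i<j}(x_j-x_i)$; see \cite{Steinberg}.

Adjoining anticommuting variables gives {\em superspace}
$\Omega_n:=S\otimes\wedge\{\theta_1,\dots,\theta_n\}$, on which $\symm_n$ permutes both
sets of variables at once. Write $SI_n$ for the ideal generated by the invariants without
constant term. The {\em superspace coinvariant ring} $SR_n:=\Omega_n/SI_n$ is graded by
$x$-degree ({\em bosonic}, recorded by $q$) and by $\theta$-degree ({\em fermionic}, recorded
by $z$). Conjectures of the Fields Institute Combinatorics Group (see \cite{Zabrocki}) and of
Sagan and Swanson \cite{SS} predicted that
\begin{equation}
\label{hilbert-formula}
\Hilb(SR_n;q,z)=\sum_{r=1}^n z^{n-r}\cdot[r]!_q\cdot\Stir_q(n,r).
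\end{equation}
Here $\Stir_q(0,r)$ is $1$ for $r=0$ and $0$ otherwise, and
\begin{equation}
\label{stirling-recursion}
\Stir_q(n,r)=[r]_q\cdot\Stir_q(n-1,r)+\Stir_q(n-1,r-1).
\end{equation}
The Fields Group and Swanson and Wallach \cite{SW} also conjectured that the harmonic space
$SH_n$ of $SI_n$ is generated from $\delta_n$ by partial derivatives and higher Euler operators.

Rhoades and Wilson \cite{RW} proved both conjectures. They attached to each
$J\subseteq[n]:=\{1,\dots,n\}$ the polynomial
\begin{equation}
\label{f-definition}
f_J:=\prod_{j\in J}f_j, \qquad \text{where} \qquad f_j:=x_j\prod_{i>j}(x_j-x_i),
\end{equation}
and used triangularity in the fermionic monomials to compare $SR_n$ with the rings
$S/(I_n:f_J)$. Their upper bound rests on an identity for derivatives of complete homogeneous
polynomials, a delicate induction, and a lemma of \cite{SW} on the common zeros of these
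derivatives. Their lower bound rests on the evaluation of a sum of products of minors and on
a Poincar\'e duality lemma from Hessenberg theory \cite[Lem.~2.4]{AHMMS}.

Taking the results of \cite{RW} as input, Angarone, Commins, Karn, Murai, and Rhoades
\cite{ACKMR} found a monomial basis of $SR_n$, and Murai, Rhoades, and Wilson \cite{MRW}
determined its bigraded character. Bhattacharya \cite{Bhattacharya} treated type B, and
Bhattacharya and Rhoades \cite{BR} treated wreath products; these papers also pass through
colon ideals and Poincar\'e duality. An analogue for $GL_n(\mathbb{F}_q)$ appears in \cite{RWq}.

In this paper we give a short proof of the operator theorem (Theorem~\ref{operator-theorem})
and of \eqref{hilbert-formula} (Theorem~\ref{hilbert-series}). Let $L_J$ be the ideal of
leading coefficients at $\theta_J$ of elements of $SI_n$. We write down an ideal $\aaa_J$,
generated by power sums and products of differences $x_j-x_i$, and prove that
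\begin{equation}
\label{sandwich}
\aaa_J\subseteq L_J\subseteq(I_n:f_J)=\aaa_J.
\end{equation}
Each of the three relations comes from one of the three sums in \eqref{three-sums} below.
None of the ingredients of \cite{RW} listed above is needed, and neither are hyperplane
arrangements or Solomon's description of the invariant forms. We quote only the classical
facts (A), (B), and (C) of Section~\ref{Background}.

Several ideas are borrowed. The triangular strategy, the polynomials $f_J$, and the colon
ideals come from \cite{RW}. Our operator $D_J$ is, up to sign, the adjoint of the operator
$\mathfrak{D}_J$ of \cite{RW} (see also \cite{MRW}), written as a product of first order
operators. Generators of $(I_n:f_J)$ built from products of differences were found in
\cite{ACKMR}, by means of Solomon--Terao algebras and the duality lemma.
Lemma~\ref{contraction-lemma} is the dual form of a result of \cite{SW}, and a similar
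argument is used in \cite{RWq}. To our knowledge, two points are new. First, the products of
differences are the leading coefficients of evident elements of $SI_n$
(Lemma~\ref{relation-lemma}). Second, a single congruence (Lemma~\ref{exchange-lemma})
both proves regularity and computes the colon ideals.

{\bf Section~\ref{Background}} fixes notation. {\bf Section~\ref{Upper}} introduces $\aaa_J$
and proves the first containment in \eqref{sandwich}, and {\bf Section~\ref{Differential}}
proves the rest. {\bf Section~\ref{Operator}} deduces the two theorems and, as a by-product,
recovers the ungraded $\symm_n$-structure of $SR_n$. {\bf Section~\ref{Conclusion}} poses
two questions.

\section{Background}
\label{Background}

\subsection{Superspace}
Fix $n\geq1$. For $J\subseteq[n]$, let $\theta_J$ be the product of the $\theta_j$ with
$j\in J$, taken in increasing order. A superscript $k$ denotes fermionic degree $k$, so that
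$\Omega_n^k$ is the free $S$-module with basis $\{\theta_J:|J|=k\}$.

Write $\partial_i=\partial/\partial x_i$ and $g\odot\omega:=g(\partial_1,\dots,\partial_n)\,\omega$
for $g\in S$ and $\omega\in\Omega_n$. The {\em contraction} $\partial_i^\theta$ is the
$S$-linear operator on $\Omega_n$ with $\partial_i^\theta(\theta_i)=1$,
$\partial_i^\theta(\theta_j)=0$ for $j\neq i$, and
\begin{equation}
\label{leibniz}
\partial_i^\theta(\alpha\beta)=\partial_i^\theta(\alpha)\,\beta+(-1)^k\alpha\,\partial_i^\theta(\beta)
\qquad(\alpha\in\Omega_n^k,\ \beta\in\Omega_n).
\end{equation}
Contractions anticommute. We will use the invariants and the operators
\begin{equation}
p_m:=\sum_{\ell=1}^n x_\ell^m,\qquad
\eta_m:=\sum_{\ell=1}^n x_\ell^m\theta_\ell,\qquad
\iota_m:=\sum_{\ell=1}^n x_\ell^m\partial_\ell^\theta,\qquad
d_m(\omega):=\sum_{\ell=1}^n(\partial_\ell^m\omega)\,\theta_\ell.
\end{equation}
The $d_m$ with $m\geq1$ are the {\em higher Euler operators}. For $A=\{a_1<\cdots<a_k\}$, put
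$d_A:=d_{a_1}\cdots d_{a_k}$ and $\iota_A:=\iota_{a_k}\cdots\iota_{a_1}$.
If $F(t)=\sum_m c_mt^m$ is a polynomial with coefficients $c_m\in S$, then
\begin{equation}
\label{three-sums}
\sum_\ell F(x_\ell)\,\theta_\ell=\sum_m c_m\eta_m,\qquad
\sum_\ell x_\ell F(x_\ell)=\sum_m c_mp_{m+1},\qquad
\sum_\ell x_\ell F(x_\ell)\,\partial_\ell^\theta=\sum_m c_m\iota_{m+1}.
\end{equation}
We will choose the roots of $F$ among the $x_\ell$, so as to delete unwanted terms on the left.

Give $\Omega_n$ the Hermitian inner product in which the monomials
$x_1^{a_1}\cdots x_n^{a_n}\theta_J$ are orthogonal with squared norm $a_1!\cdots a_n!$.
The {\em superharmonic space} is $SH_n:=SI_n^\perp$. Left multiplication by $x_i$ and by
$\theta_i$ have adjoints $\partial_i$ and $\partial_i^\theta$, respectively. Hence $d_m$ and
$\iota_m$ are adjoint up to a sign depending on the fermionic degree, and
\begin{equation}
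\label{adjoint}
\langle\omega,d_A(h)\rangle=\pm\langle\iota_A(\omega),h\rangle
\qquad(\omega\in\Omega_n^{|A|},\ h\in S).
\end{equation}

\subsection{Commutative algebra}
For an ideal $\aaa\subseteq S$ and $f\in S$, the {\em colon ideal} is
$(\aaa:f):=\{h\in S:fh\in\aaa\}$. We use three classical facts, the last only for the
operator theorem.
\begin{itemize}
\item[(A)] We have $I_n=(p_1,\dots,p_n)$, and $S/I_n$ is finite-dimensional \cite{Artin, Chevalley}.
\item[(B)] Suppose $u_1,\dots,u_n\in S$ are homogeneous of positive degree and
$S/(u_1,\dots,u_n)$ is finite-dimensional. Then each $u_i$ is a nonzerodivisor modulo the
others, and the quotient has Hilbert series $\prod_i[\deg u_i]_q$. Indeed, the $u_i$ form a
regular sequence in any order \cite[Sec.~2.1]{BH}.
\item[(C)] The orthogonal complement of $I_n$ in $S$ is $S\odot\delta_n$ \cite{Steinberg}.
\end{itemize}

Order the $k$-element subsets of $[n]$ totally by declaring $J\prec K$ when
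$\sum_{j\in J}2^j<\sum_{j\in K}2^j$. For a graded $S$-submodule $M\subseteq\Omega_n^k$, the
{\em leading ideal} of $M$ at $J$ is the homogeneous ideal
\begin{equation}
L_J(M):=\Big\{h\in S\;:\;h\,\theta_J+\sum_{K\succ J}h_K\theta_K\in M\text{ for some }h_K\in S\Big\}.
\end{equation}
The images of the submodules $\bigoplus_{K\succeq J}S\,\theta_K$ filter $\Omega_n^k/M$, with
successive quotients $S/L_J(M)$. Therefore
\begin{equation}
\label{leading-hilbert}
\Hilb(\Omega_n^k/M;q)=\sum_{|J|=k}\Hilb(S/L_J(M);q).
\end{equation}
In particular, if $M\subseteq M'$ have the same leading ideals, then $M=M'$.

\section{Upper Bound}
\label{Upper}

\subsection{Relations in $SI_n$}
The following ideals will turn out to be the leading ideals of $SI_n$.

\begin{defn}
For $J\subseteq[n]$ and $j\in J$, let
\begin{equation}
g_{J,j}:=\prod_{i<j,\ i\notin J}(x_j-x_i)
\qquad\text{and}\qquad
\aaa_J:=(p_1,\dots,p_{n-|J|})+(g_{J,j}:j\in J)\subseteq S.
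\end{equation}
The degree of $g_{J,j}$ is $\stair(J)_j:=|[j]-J|$.
\end{defn}

Thus $\aaa_J$ has $n$ listed generators, and $\aaa_\varnothing=I_n$. If $1\in J$, then
$g_{J,1}=1$ and $\aaa_J=S$. For example, when $n=7$ and $J=\{3,5,6\}$, the generators are
$p_1,p_2,p_3,p_4$ and
\begin{equation*}
(x_3-x_1)(x_3-x_2),\qquad(x_5-x_1)(x_5-x_2)(x_5-x_4),\qquad(x_6-x_1)(x_6-x_2)(x_6-x_4).
\end{equation*}
For $0\leq k\leq n$, consider the graded submodule
\begin{equation}
U^k:=(p_1,\dots,p_{n-k})\,\Omega_n^k+\sum_{m\geq0}\eta_m\,\Omega_n^{k-1}
\end{equation}
of $\Omega_n^k$, where $\Omega_n^{-1}:=0$. Clearly $U^k\subseteq SI_n^k$.

\begin{lemma}
\label{relation-lemma}
If $|J|=k$, then $\aaa_J\subseteq L_J(U^k)$.
\end{lemma}

\begin{proof}
We have $p_m\theta_J\in U^k$ for $1\leq m\leq n-k$. Now fix $j\in J$ and take
$F(t)=\prod_{i<j,\,i\notin J}(t-x_i)$. By the first sum in \eqref{three-sums},
\begin{equation}
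\sum_{\ell=1}^nF(x_\ell)\,\theta_\ell\,\theta_{J-j}\in U^k.
\end{equation}
The terms with $\ell\in J-j$ vanish because $\theta_\ell^2=0$. The other terms with $\ell<j$
vanish because $F(x_\ell)=0$. The term $\ell=j$ is $\pm g_{J,j}\theta_J$. Each remaining term
has $\ell>j$ and is a multiple of $\theta_K$ with $K=(J-j)\cup\ell\succ J$.
So $g_{J,j}\in L_J(U^k)$.
\end{proof}

\subsection{A regular sequence}
Removing the largest element of $J$ changes just one generator of $\aaa_J$: it is multiplied
by the polynomial $f_j$ of \eqref{f-definition}.

\begin{lemma}
\label{exchange-lemma}
Let $J\neq\varnothing$. Put $j=\max(J)$, $J'=J-j$, $r=n-|J|$, and
$\bbb=(p_1,\dots,p_r)+(g_{J,i}:i\in J')$. Then
\begin{equation}
\aaa_J=\bbb+(g_{J,j}),\qquad\aaa_{J'}=\bbb+(p_{r+1}),\qquad\text{and}\qquad
p_{r+1}\equiv f_j\,g_{J,j}\mod\bbb.
\end{equation}
In particular, $\aaa_{J'}\subseteq\aaa_J$.
\end{lemma}

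\begin{proof}
The two equalities hold by definition, since $g_{J',i}=g_{J,i}$ for $i\in J'$. Take
$F(t)=\prod_{i\notin J}(t-x_i)$, which is monic of degree $r$. By the second sum in
\eqref{three-sums},
\begin{equation}
p_{r+1}\equiv\sum_{\ell=1}^nx_\ell F(x_\ell)\mod(p_1,\dots,p_r).
\end{equation}
If $\ell\notin J$, then $F(x_\ell)=0$. If $\ell\in J'$, then $F(x_\ell)$ is a multiple of
$g_{J,\ell}\in\bbb$. Finally, $x_jF(x_j)=f_j\,g_{J,j}$, because no $i>j$ lies in $J$.
\end{proof}

\begin{lemma}
\label{regular-lemma}
For every $J\subseteq[n]$,
\begin{equation}
\label{a-hilbert}
\Hilb(S/\aaa_J;q)=[n-|J|]!_q\cdot\prod_{j\in J}[\stair(J)_j]_q.
\end{equation}
If $1\notin J$, each of the $n$ listed generators of $\aaa_J$ is a nonzerodivisor modulo the others.
\end{lemma}

\begin{proof}
If $1\in J$, both sides of \eqref{a-hilbert} are zero. Otherwise the generators have positive
degree. Repeated use of Lemma~\ref{exchange-lemma} gives $I_n=\aaa_\varnothing\subseteq\aaa_J$,
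so $S/\aaa_J$ is finite-dimensional by (A). Now apply (B).
\end{proof}

\section{Differential operators and colon ideals}
\label{Differential}

\subsection{The operators $D_J$}
To bound $SI_n^k$ from the other side, we place it inside the graded $S$-submodule
\begin{equation}
N^k:=\{\omega\in\Omega_n^k\;:\;\iota_A(\omega)\in I_n\text{ for all }A\subseteq[n-1]\text{ with }|A|=k\}.
\end{equation}

\begin{lemma}
\label{contraction-lemma}
We have $SI_n^k\subseteq N^k$.
\end{lemma}

\begin{proof}
Let $m\geq1$. The operator $\iota_m$ commutes with $\symm_n$ and raises bosonic degree, so it
sends invariants to invariants without constant term. It also obeys the Leibniz rule
\eqref{leibniz}. Hence $\iota_m(SI_n)\subseteq SI_n$, and
$\iota_A(SI_n^k)\subseteq SI_n^0=I_n$ when $|A|=k$.
\end{proof}

\begin{lemma}
\label{triangular-lemma}
If $|J|=k$ and $1\notin J$, then $L_J(N^k)\subseteq(I_n:f_J)$.
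\end{lemma}

\begin{proof}
For $j\in J$, take $F_j(t)=\prod_{i>j}(t-x_i)$ and set
\begin{equation}
D_j:=\sum_{\ell=1}^nx_\ell F_j(x_\ell)\,\partial_\ell^\theta.
\end{equation}
Since $\deg F_j\leq n-2$, the third sum in \eqref{three-sums} makes $D_j$ an $S$-linear
combination of $\iota_1,\dots,\iota_{n-1}$. These operators are $S$-linear and anticommute.
So the product $D_J:=\prod_{j\in J}D_j$, taken in any fixed order, is an $S$-linear combination
of the $\iota_A$ with $A\subseteq[n-1]$ and $|A|=k$. Thus $D_J(N^k)\subseteq I_n$.

For $|K|=k$, expanding the product gives
\begin{equation}
D_J(\theta_K)=\sum_{\sigma}\pm\prod_{j\in J}x_{\sigma(j)}F_j(x_{\sigma(j)}),
\end{equation}
where $\sigma$ runs over the bijections $J\to K$. Since $F_j(x_\ell)=0$ for $\ell>j$, a nonzero
term has $\sigma(j)\leq j$ for all $j$. This forces $K\prec J$ unless $\sigma$ is the identity.
Hence $D_J(\theta_J)=\pm f_J$, and $D_J(\theta_K)=0$ for $K\succ J$. Applying $D_J$ to an
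element $h\,\theta_J+\sum_{K\succ J}h_K\theta_K$ of $N^k$ gives $f_Jh\in I_n$.
\end{proof}

\subsection{The colon ideals}
Lemma~\ref{exchange-lemma} lets us compute $(I_n:f_J)$ by cancelling one factor $f_j$ at a time.

\begin{lemma}
\label{colon-lemma}
If $1\notin J$, then $(I_n:f_J)=\aaa_J$.
\end{lemma}

\begin{proof}
We induct on $|J|$, the case $J=\varnothing$ being (A). In the notation of
Lemma~\ref{exchange-lemma},
\begin{equation}
(I_n:f_J)=((I_n:f_{J'}):f_j)=(\aaa_{J'}:f_j)=\big((\bbb+(f_j\,g_{J,j})):f_j\big).
\end{equation}
This ideal contains $\bbb+(g_{J,j})=\aaa_J$. Conversely, if $h$ belongs to it, then
$f_j(h-c\,g_{J,j})\in\bbb$ for some $c\in S$. By Lemma~\ref{regular-lemma} applied to $J'$, the
element $p_{r+1}\equiv f_j\,g_{J,j}$ is a nonzerodivisor modulo $\bbb$. So its factor $f_j$ is
one as well. Therefore $h-c\,g_{J,j}\in\bbb$, and $h\in\aaa_J$.
\end{proof}

\section{Operator theorem and Hilbert series}
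\label{Operator}

\subsection{Operator theorem}
Both main results are read off from the following statement.

\begin{proposition}
\label{main-proposition}
For $0\leq k\leq n$ we have $U^k=SI_n^k=N^k$, and $L_J(SI_n^k)=\aaa_J$ whenever $|J|=k$.
\end{proposition}

\begin{proof}
We have $U^k\subseteq SI_n^k\subseteq N^k$ by Lemma~\ref{contraction-lemma}. For $|J|=k$ it
follows that
\begin{equation}
\aaa_J\subseteq L_J(U^k)\subseteq L_J(SI_n^k)\subseteq L_J(N^k)\subseteq\aaa_J.
\end{equation}
Here the first containment is Lemma~\ref{relation-lemma}. The last is trivial if $1\in J$, and
otherwise follows from Lemmas~\ref{triangular-lemma} and~\ref{colon-lemma}. So the three nested
modules have the same leading ideals, and they coincide by \eqref{leading-hilbert}.
\end{proof}

\begin{theorem}[Operator Theorem, Rhoades--Wilson \cite{RW}]
\label{operator-theorem}
We have
\begin{equation}
\label{operator-formula}
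SH_n=\sum_{A\subseteq[n-1]}S\odot d_A(\delta_n).
\end{equation}
\end{theorem}

\begin{proof}
The operators $d_A$ commute with the $\partial_i$. By (C), the fermionic degree $k$ part of the
right side of \eqref{operator-formula} is therefore $\sum_{|A|=k}d_A(I_n^\perp)$, where
$I_n^\perp$ is taken in $S$. By \eqref{adjoint}, an element $\omega\in\Omega_n^k$ is orthogonal
to this space if and only if each $\iota_A(\omega)$ is orthogonal to $I_n^\perp$, that is, lies
in $I_n$. So the orthogonal complement of this space is $N^k$, which equals $SI_n^k$ by
Proposition~\ref{main-proposition}. All these spaces are graded with finite-dimensional pieces,
so taking complements again proves \eqref{operator-formula}.
\end{proof}

The $d_m$ anticommute, and $d_m(\delta_n)=0$ for $m\geq n$. Thus
Theorem~\ref{operator-theorem} says that $SH_n$ is the closure of $\CC\,\delta_n$ under sums
and the operators $\partial_i$ and $d_m$ $(m\geq1)$.

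\subsection{Hilbert series}
It remains to add up the series \eqref{a-hilbert}. The summation is due to Sagan and
Swanson \cite{SS}; we include its proof.

\begin{theorem}[Rhoades--Wilson \cite{RW}]
\label{hilbert-series}
We have
\begin{equation}
\Hilb(SR_n;q,z)=\sum_{r=1}^nz^{n-r}\cdot[r]!_q\cdot\Stir_q(n,r).
\end{equation}
\end{theorem}

\begin{proof}
By Proposition~\ref{main-proposition}, \eqref{leading-hilbert}, and \eqref{a-hilbert}, the
coefficient of $z^{n-r}$ on the left is $[r]!_q\cdot T(n,r)$, where
\begin{equation}
T(n,r):=\sum_{\substack{J\subseteq[n]\\|J|=n-r}}\ \prod_{j\in J}[\stair(J)_j]_q.
\end{equation}
The sets $J$ containing $n$ have $\stair(J)_n=r$ and contribute $[r]_q\cdot T(n-1,r)$. The other
sets contribute $T(n-1,r-1)$. This is the recursion \eqref{stirling-recursion}, and the values
at $n=0$ agree, so $T(n,r)=\Stir_q(n,r)$. The term $r=0$ vanishes since $n\geq1$.
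\end{proof}

\subsection{Ordered set partitions}
The proofs of the two theorems are complete. As a by-product, the equality $SI_n^k=U^k$ shows
that only the first $n-k$ power sums are needed in fermionic degree $k$. This makes the
orbit harmonics method (see \cite{GP}) available, and gives a quick proof of the ungraded form
of the main result of \cite{MRW}. Let $\OP_{n,r}$ be the $\symm_n$-set of ordered set
partitions of $[n]$ into $r$ blocks.

\begin{theorem}[Murai--Rhoades--Wilson \cite{MRW}]
\label{module-theorem}
For $1\leq r\leq n$ and $k=n-r$, we have $SR_n^k\cong\CC[\OP_{n,r}]\otimes\sign$ as ungraded
$\symm_n$-modules.
\end{theorem}

\begin{proof}
For a set partition $\pi$ of $[n]$ into $r$ blocks, let $X_\pi\cong\CC^r$ be the space of points
of $\CC^n$ whose coordinates are constant on blocks. A point of $X_\pi$ has at most $r$ distinct
nonzero coordinates. By the Vandermonde determinant, $p_1,\dots,p_r$ therefore vanish together on
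$X_\pi$ only at the origin, so $(p_1,\dots,p_r):X_\pi\to\CC^r$ is a finite map of degree $r!$.
Choose $c\in\CC^r$ generic, so that for every $\pi$ the fiber over $c$ consists of $r!$ points,
each with exactly $r$ distinct coordinates. Let $Z$ be the union of these fibers. Both $Z$ and
$\OP_{n,r}$ map equivariantly and $r!$-to-one onto the set of partitions $\pi$, and in both the
stabilizer of an element over $\pi$ is the Young subgroup of $\pi$. Counting orbits of each block
type shows that $Z\cong\OP_{n,r}$ as $\symm_n$-sets.

For $v\in Z$ lying over $\pi$, let $W_v$ be the span of $\theta_1,\dots,\theta_n$ modulo the $r$
block sums $\sum_{i\in B}\theta_i$ with $B\in\pi$. The stabilizer of $v$ fixes these sums, so it
acts on the line $\wedge^kW_v$ by the sign character. Evaluation at the points of $Z$ gives an
equivariant map
\begin{equation}
\Omega_n^k\longrightarrow E:=\bigoplus_{v\in Z}\wedge^kW_v\cong\CC[Z]\otimes\sign,
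\end{equation}
which is onto by Lagrange interpolation. Its kernel $M$ contains $\eta_m\Omega_n^{k-1}$ for
$m\geq0$ and $(p_m-c_m)\,\Omega_n^k$ for $1\leq m\leq r$. So the span $\gr\,M$ of the top bosonic
degree components of elements of $M$ contains $U^k=SI_n^k$. By complete reducibility,
$E\cong\Omega_n^k/\gr\,M$ as $\symm_n$-modules, so $E$ is a quotient of $SR_n^k$. The dimensions
agree by Theorem~\ref{hilbert-series} at $q=1$.
\end{proof}

\section{Conclusion}
\label{Conclusion}

Our argument does not reprove the monomial basis of \cite{ACKMR} or the bosonic grading of the
character in \cite{MRW}. Can either be obtained as directly from the ideals $\aaa_J$ and the
presentation $SR_n^k=\Omega_n^k/U^k$?

The equality $U^k=SI_n^k$ can be formulated for any reflection group of rank $n$, using the
differentials of all the basic invariants together with the $n-k$ basic invariants of lowest
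degree. For which groups does it hold? An answer may help to explain the observation in
\cite{RW} that, in type $\mathrm{F}_4$, the dimension of the superspace coinvariant ring exceeds
the number of faces of the Coxeter complex.

\end{document}
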